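\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\it Proof.\quad}}{\hfill$\square$\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Mb}{\overline{\mathcal{M}}}

\begin{document}
\begin{center}
{\bf \Large Homomorphisms onto Free Groups and}\\
\vspace{0.1in}
{\bf \Large Commensurability of Artin Groups of Spherical Type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $W$ be a finite irreducible Coxeter group of rank $n\geq 2$, and let $\Ab(W)$ be the quotient of its Artin group by the center. We prove that some finite index subgroup of $\Ab(W)$ maps onto a nonabelian free group, with a finitely generated kernel containing no $\Z^{n-1}$, if and only if $W$ is not of type $E_6$, $E_7$, $E_8$, $H_3$ or $H_4$. As a corollary, the Artin groups of types $D_n$ and $E_n$ are not commensurable for $n=6,7,8$, and neither are those of types $F_4$ and $H_4$. This completes the classification of Artin groups of spherical type up to commensurability, begun by Cumplido and Paris and continued by Soroko.
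\end{abstract}

{\it Mathematics Subject Classification}: 20F36, 32S22, 57M07.

\section{Introduction}

Let $W$ be a finite irreducible Coxeter group of rank $n\geq 2$. Let $M$ be the complement of the reflecting hyperplanes in the complexified reflection representation. The Artin group of $W$ is $A(W)=\pi_1(M/W)$, and $\Ab(W)$ denotes its quotient by the center. Two groups are {\it commensurable} if they have isomorphic subgroups of finite index. We say that $\Ab(W)$ {\it virtually fibers} if it has a finite index subgroup $\Gamma$ with an exact sequence
$$1\to K\to \Gamma\to F\to 1,$$
where $F$ is free and nonabelian, and $K$ is finitely generated and contains no subgroup isomorphic to $\Z^{n-1}$. The number $n-1$ is both the virtual cohomological dimension of $\Ab(W)$ and the largest rank of an abelian subgroup.

We prove two theorems.

\begin{theorem}\label{main1}
The group $\Ab(W)$ virtually fibers if and only if $W$ has type $A_n$, $B_n$, $D_n$, $F_4$ or $I_2(m)$.
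\end{theorem}

\begin{theorem}\label{main2}
Two irreducible Artin groups of spherical type, of different types, are commensurable if and only if both have rank $2$ or their types are $A_n$ and $B_n$.
\end{theorem}

The background consists of the classical fibrations of hyperplane complements and two results on commensurability.

\begin{theorem}{\bf (Fadell, Neuwirth; Brieskorn) \cite{FN,Br}}\label{brieskorn}
If $W$ has type $A_n$, $B_n$ or $D_n$, then a homogeneous polynomial map fibers $M$ over the complement of at least three lines through $0$ in $\C^2$. The fiber is an iterated bundle of $n-2$ affine curves.
\end{theorem}

\begin{theorem}{\bf (Cumplido, Paris) \cite{CP}}\label{cp}
Two Artin groups of spherical type are commensurable if and only if their irreducible factors can be matched in commensurable pairs. Commensurable irreducible ones have the same rank, and their quotients by the centers are commensurable. The types commensurable with $A_n$ are $A_n$, $B_n$ and, when $n=2$, all $I_2(m)$.
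\end{theorem}

\begin{theorem}{\bf (Soroko) \cite{So}}\label{soroko}
The Artin groups of types $F_4$ and $H_4$ are not commensurable with the one of type $D_4$.
\end{theorem}

Theorems \ref{cp} and \ref{soroko} leave four pairs undecided: $(D_6,E_6)$, $(D_7,E_7)$, $(D_8,E_8)$ and $(F_4,H_4)$. As far as we know, all four have remained open. Theorem \ref{main2} settles them and, with Theorem \ref{cp}, gives the full classification. Theorem \ref{main1} also shows that the Artin groups of types $E_n$ and $H_n$ are not virtually iterated extensions of finitely generated free groups. This gives a negative answer to Bestvina's question on virtual poly-freeness \cite{Be} when the factors are required to have finite rank. We say nothing about factors of infinite rank.

The proofs of Theorems \ref{cp} and \ref{soroko} use the known commensurators of mapping class groups, and so need one of the two groups to be essentially a mapping class group. We use instead morphisms to curves and intersection numbers. Our lemma on pentagons draws on the idea behind those computations, due to Ivanov \cite{Iv} and developed for superinjective maps by Irmak \cite{Ir}. One follows powers of Dehn twists under a homomorphism, records which of them commute, and recovers the geometry from adjacency in pants decompositions and from pentagons, the latter as in Korkmaz \cite{Ko}. Here the target is a free group, so many twists are killed. The condition on $K$ preserves enough noncommutation to control every pentagon.

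In section 2, we divide the boundary strata of a finite cover of $M/\C^*$ into horizontal and vertical ones, and determine how the horizontal ones meet pentagons. In section 3, we average this information to obtain weights on parabolic subsystems, and prove that the weights vanish in types $E_n$ and $H_4$. In section 4, we construct a fibration in type $F_4$ and prove the two theorems.

\section{Homomorphisms onto Free Groups and Pentagons}

We identify $W$ with its root system. A {\it parabolic} is the set of roots in a subspace spanned by roots. Put $X_0=M/\C^*$. This is a smooth affine variety of dimension $n-1$, and it is aspherical \cite{De}. The group $\Ab(W)$ is the orbifold fundamental group of $X_0/W$, and contains $\pi_1(X_0)$ with finite index.

Let $\Xb_0$ be the wonderful compactification of De Concini and Procesi \cite{DP}. It is smooth and projective, and $W$ acts on it. Its boundary has normal crossings, with one component $D_J$ for each proper irreducible parabolic $J$. If $H$ is the pullback of the hyperplane class, then
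\begin{equation}\label{rel}
H\sim\sum_{J\ni\alpha}D_J\qquad\hbox{for every root }\alpha .
\end{equation}
A {\it stratum} $S$ is a nonempty intersection of boundary components, or $\Xb_0$ itself, and $S^\circ$ denotes its open part. Strata of dimensions $0$ and $1$ are called {\it corners} and {\it curves}. A small loop about a boundary component is a {\it twist}. In type $A_n$ we have $\Xb_0=\Mb_{0,n+2}$, the twists are Dehn twists, and the corners are the types of pants decompositions.

Strata correspond to nested sets $\mathcal N$ of parabolics. The open stratum is a product with one factor for each $Y\in\mathcal N\cup\{W\}$. If $I$ is the union of the members of $\mathcal N$ properly contained in $Y$, this factor is the projectivized complement of the restriction of the arrangement of $Y$ to the flat of $I$. When only this factor has positive dimension, we say that the stratum has {\it type} $(Y,I)$. A curve of type $(Y,I)$ is a copy of $\PP^1$. It has $k\geq3$ corners, one for each parabolic $Z$ with $I\subsetneq Z\subsetneq Y$.

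The real points of a stratum are divided into {\it chambers}. The chambers of a curve are $k$ {\it segments}, which cut the curve into two $k$-gons. Suppose that $I$ is obtained from the diagram of $Y$ by deleting three nodes $u,v,w$, where $v$ lies between $u$ and $w$. The corresponding chamber of a stratum of type $(Y,I)$ is a triangle with two vertices blown up, that is, a pentagon. We call it $(u,v,w)$, and denote its edges in cyclic order by
$$[u],\ [uv],\ [v],\ [vw],\ [w].$$
The edge $[u]$ lies on a curve of type $(Y,I+u)$, where $I+u$ is generated by $I$ and $u$. The edge $[uv]$ lies on a curve of type $(Y',I\cap Y')$, where $Y'$ is the component of $I+u+v$ containing $u$ and $v$. The other edges are similar. Up to the action of $W$, the chamber on the other side of $[w]$ is obtained by replacing $w$ with its image under the opposition involution of the diagram $I+w$, and likewise for $[u]$. See \cite{Ho}.

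We need two further results.

\begin{theorem}{\bf (Davis, Huang) \cite{DH}}\label{dh}
Let $S$ be a stratum of codimension $c$. The fundamental group of a deleted tubular neighborhood of $S^\circ$ injects into $\pi_1(X_0)$. It is a central extension of $\pi_1(S^\circ)$ by the group $\Z^c$ generated by the twists about the boundary components containing $S$.
\end{theorem}

\begin{theorem}{\bf (Arapura, Bauer, Catanese) \cite{Ar,Ba,Ca}}\label{abc}
Let $X$ be a smooth quasi-projective variety. Every homomorphism of $\pi_1(X)$ onto a nonabelian free group $F$ with finitely generated kernel is induced by a morphism $f:X\to C$, where $C$ is a smooth affine curve with $\pi_1(C)\cong F$.
\end{theorem}

Throughout sections 2 and 3 we assume that $n\geq3$ and that $\Ab(W)$ virtually fibers. The defining property of $\Gamma$ passes to subgroups of finite index. So we may assume that $\Gamma$ is normal in $\Ab(W)$ and contained in $\pi_1(X_0)$. Let $X\to X_0$ be the corresponding cover, and let $\Xb$ be the normalization of $\Xb_0$ in $X$. The finite group $G=\Ab(W)/\Gamma$ acts on $\Xb$.

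The strata of $\Xb$ are the components of the preimages of strata. Their open parts are unramified covers of those below. Chambers, segments and $k$-gons lift to $\Xb$, and we keep their names. Any two top-dimensional chambers of a stratum of $\Xb$ are joined by a sequence of chambers in which consecutive ones share a wall. This holds because covers of the Salvetti complex \cite{Sa} are connected when the corresponding covers of the complement are.

Let $f:X\to C$ be given by Theorem \ref{abc}. Let $\overline C$ be the smooth completion of $C$, and call the points of $\overline C\setminus C$ {\it cusps}. Near a boundary point, $X$ is finitely covered by a product of discs and punctured discs. Since $C$ is hyperbolic, the big Picard theorem in several variables \cite{Ki} extends $f$ to a morphism $f:\Xb\to\overline C$. The preimage of the cusps is a union of boundary components.

\medskip
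\noindent{\bf Definition:} A stratum of $\Xb$ is {\bf vertical} if it lies in a boundary component that $f$ maps to a cusp. Otherwise it is {\bf horizontal}. An edge of a chamber is horizontal or vertical according to the curve that contains it.

\medskip
If $S$ is horizontal, then $f(S^\circ)\subset C$, and the twists about the components containing $S$ lie in $K$. A twist about a vertical component maps to a nonzero power of a loop about a cusp, and so does not lie in $K$.

\begin{lemma}\label{basic}
(i) No corner is horizontal.

(ii) If $e$ is a horizontal curve, then $f:e^\circ\to C$ is a finite unramified cover.

(iii) Every horizontal stratum contains a horizontal curve.
\end{lemma}

\begin{proof}
(i) The twists at a horizontal corner would generate a copy of $\Z^{n-1}$ in $K$.

(ii) Suppose that $\gamma\neq1$ lies in the kernel of $\pi_1(e^\circ)\to\pi_1(C)$. By Theorem \ref{dh}, a lift of $\gamma$ and the twists about the $n-2$ components containing $e$ generate a copy of $\Z^{n-1}$ in $K$. Hence this kernel is trivial. By (i), the corners of $e$ map to cusps, so $e^\circ\to C$ is finite, say of degree $d$. The image of $\pi_1(e^\circ)$ has index $d'\leq d$, and $\chi(e^\circ)=d'\chi(C)\geq d\chi(C)$. The Riemann--Hurwitz formula now excludes ramification.

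(iii) Let $S$ be horizontal, of dimension at least $2$. If all its boundary components were vertical, the fibers of $S^\circ\to C$ would be compact and of positive dimension. This is impossible because $S^\circ$ is affine. The claim follows by induction on the dimension.
\end{proof}

\begin{lemma}\label{pentagon}
A pentagonal chamber of $\Xb$ has either no horizontal edges or exactly two, and in the second case they are not adjacent. Two pentagonal chambers of a stratum that share an edge have the same number of horizontal edges.
\end{lemma}

\begin{proof}
We may assume that the stratum $S$ containing the pentagon is horizontal. Let $e_1,\ldots,e_5$ be the curves along its edges. Two adjacent horizontal edges would meet in a horizontal corner. So there are at most two horizontal edges, and they are not adjacent.

Suppose that $e_1$ is the only horizontal one. Choose a base point in the pentagon, and let $z_i\in\pi_1(S^\circ)$ be the twist about $e_i$, joined to the base point within the pentagon. Consecutive $z_i$ commute, and $f_*(z_2),\ldots,f_*(z_5)$ are nontrivial. Commutation is transitive on the nontrivial elements of a free group, so $f_*(z_2)$ commutes with $f_*(z_5)$. On the other hand, $z_2$ and $z_5$ project to loops in $e_1^\circ$ about the two ends of a segment. These loops do not commute, and $f_*$ is injective on $\pi_1(e_1^\circ)$. This is a contradiction.

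It follows that if three consecutive edges are vertical, then all five are. Two pentagons that share an edge also share the two curves through its ends, which gives the last statement.
\end{proof}

\noindent{\bf Remark:} Let $S$ be a horizontal stratum of dimension $2$ all of whose chambers are pentagons. By Lemmas \ref{basic}(iii) and \ref{pentagon}, and by connectedness, every chamber of $S$ has exactly two horizontal edges. Call a corner of a curve $e\subset S$ {\it closed} if the other curve of $S$ through it is vertical, and {\it open} otherwise. Then no segment of a vertical curve of $S$ has two closed ends.

\begin{lemma}\label{h3}
No stratum of type $(H_3,\emptyset)$ is horizontal.
\end{lemma}

\begin{proof}
Suppose that $S$ is such a stratum and is horizontal. Number the nodes so that $m_{12}=5$ and $m_{23}=3$. Each chamber is a pentagon with edges $[1],[12],[2],[23],[3]$. The curves along $[12]$ and $[23]$ lie over curves with five and three corners, and we call them $5$-curves and $3$-curves. Since $3$ is odd, the opposite chamber along $[23]$ has the roles of $[2]$ and $[3]$ interchanged. Since $5$ is odd, the same holds for $[12]$, with $[1]$ and $[2]$.

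We claim that some $5$-curve is horizontal. If the first one we take is vertical, consider one of its $5$-gons. No two consecutive corners are closed, so two consecutive corners are open. In a chamber along the segment between them, $[1]$ and $[2]$ are horizontal, and therefore $[23]$ and $[3]$ are vertical. In an opposite chamber along $[23]$, the edge $[3]$ is horizontal and $[2]$ is vertical. The second horizontal edge of that chamber must be $[12]$. This proves the claim. The same argument with the nodes $1$ and $3$ interchanged shows that some $3$-curve is horizontal.

By Lemma \ref{basic}(ii), the sphere with three punctures and the sphere punctured at the fifth roots of unity have a common finite unramified cover. So the triangle groups $(2,3,\infty)$ and $(2,5,\infty)$ are commensurable up to conjugacy in ${\rm PSL}_2(\mathbb R)$. This is false, since only the first is arithmetic \cite{Ta}.
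\end{proof}

We now turn to strata that lie over copies of $\Mb_{0,5}$ and $\Mb_{0,6}$. We write $\delta_{ij}$ for the boundary component on which the marked points $i$ and $j$ collide. We use the standard rigidity lemma: if a projective variety maps onto a curve, and $f$ is constant on one connected component of a fiber, then $f$ factors through the Stein factorization of that map.

\begin{lemma}\label{m05}
Let $S$ be a horizontal stratum over $\Mb_{0,5}$. There is a marked point $q$ such that the horizontal curves of $S$ are exactly those over the four curves $\delta_{qi}$.
\end{lemma}

\begin{proof}
Let $e\subset S$ be a vertical curve. By the remark, each triangle of $e$ has at most one closed corner. Hence at most two thirds of the segments of $e$ have a closed end, with equality only if every triangle of $e$ has a closed corner.

All segments of $e$ lie in the same number of chambers of $S$. Each chamber has three vertical edges, and exactly two of them have a closed end. Counting pairs of a chamber and a vertical edge, we see that equality holds for every vertical $e$.

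So every triangle of a vertical curve has exactly one closed corner. The corners of a triangle lie over three different points, and adjacent triangles share two corners. Therefore the closed corners of $e$ are exactly the corners over one of these three points.

Suppose that $e$ lies over $\delta_{ij}$ and that its closed corners lie over $\delta_{ij}\cap\delta_{kl}$. Applying the previous paragraph to the vertical curves that meet $e$, and continuing, we find that the connected component of the preimage of $\delta_{ij}\cup\delta_{kl}$ containing $e$ consists of vertical curves. So $f$ is constant on it. But $\delta_{ij}\cup\delta_{kl}$ is a fiber of the map $\Mb_{0,5}\to\Mb_{0,4}$ that forgets the fifth point $q$. By the rigidity lemma, $f|_S$ contracts exactly those curves that this map contracts.
\end{proof}

We say that such a stratum {\it forgets} $q$. A curve in $\Mb_{0,6}$ determines a partition of the marked points into four parts, according to the four special points of its moving component.

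\begin{lemma}\label{m06}
Let $S$ be a horizontal stratum over $\Mb_{0,6}$. There is a pair $Q$ of marked points such that a curve of $S$ is horizontal if and only if the four points outside $Q$ lie in four different parts of its partition.
\end{lemma}

\begin{proof}
A chamber of $S$ is an associahedron, with six pentagonal and three square faces. A horizontal pentagonal face has exactly two horizontal edges.

The same is true of a horizontal square face. Indeed, its stratum lies over $\PP^1\times\PP^1$ and contains a horizontal curve. A curve meeting this one is vertical, and is a connected component of a fiber of one projection. By the rigidity lemma, the curves of one ruling are all vertical and those of the other are all horizontal.

Consider the adjacency graph of the nine faces. It is a triangular prism on the six pentagons, with three more vertices, each joined to the four vertices of one side of the prism. An edge of the chamber is horizontal if and only if both its faces are. So the horizontal faces span an induced subgraph with all degrees equal to $2$, and it has no triangle by Lemma \ref{basic}(i). This subgraph has at most one component, because the graph has nine vertices, each of degree at least $4$. There are fifteen induced cycles of length at least $4$: three contain no square face, six contain one, and six contain two. The rule in the statement gives such a cycle for each of the fifteen pairs $Q$, and these cycles are distinct. Hence each chamber either has no horizontal face or obeys the rule for a unique $Q$.

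It remains to show that the outcome does not depend on the chamber. Suppose that two chambers share a wall, say over $\delta_{12}$. A vertex of this wall lies on three boundary components of $S$, say over $\delta_{12}$, $\delta_{34}$ and $\delta_{56}$, and both chambers have faces in all three. For a chamber with pair $Q$, the component over $\delta_{ab}$ is vertical if $Q\cap\{a,b\}=\emptyset$. It forgets the node if $Q=\{a,b\}$, and otherwise it forgets the point of $Q\setminus\{a,b\}$. By Lemma \ref{m05}, these data depend only on the three components, and they determine $Q$. They also detect whether the chamber has a horizontal face. The lemma follows by connectedness and Lemma \ref{basic}(iii).
\end{proof}

\section{Induced Weights on Parabolic Subsystems}

Let $e_0$ be a curve of $\Xb_0$ and let $e$ be a curve above it. Let $h(e_0)\geq0$ be the proportion of elements $g\in G$ for which $g e$ is horizontal. This does not depend on $e$, and it is invariant under $W$. The next lemma expresses $h$ by intersection numbers. In type $A_n$ it is the familiar formula for the degree of a divisor on a boundary curve of $\Mb_{0,n+2}$.

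\begin{lemma}\label{formula}
There are rational numbers $b_J$, indexed by the parabolics, with the following properties. They are invariant under $W$, additive over irreducible components, and zero in rank at most $1$. If $e_0$ has type $(Y,I)$ and has $k$ corners, then
\begin{equation}\label{degree}
(k-2)\,h(e_0)=b_Y+(k-1)\,b_I-\sum_{I\subsetneq Z\subsetneq Y}b_Z .
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be the pullback under $f$ of the sum of the cusps. The divisor $\sum_{g\in G}g^*E$ is invariant and supported on the boundary. So it is the pullback of a $W$-invariant rational combination $L$ of the $D_J$.

Let $e\to e_0$ have degree $d$. If $ge$ is vertical, then $E\cdot ge=0$. If it is horizontal, Lemma \ref{basic}(ii) shows that $f$ has degree $d(k-2)/|\chi(C)|$ on it. Summing over $g$ and rescaling $L$ by a positive constant independent of $e_0$, we obtain $L\cdot e_0=(k-2)h(e_0)$.

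Use (\ref{rel}) to eliminate the $D_J$ of rank $1$, and write
$$L\sim b_WH-\sum_{{\rm rank}\,J\geq2}b_JD_J .$$
Extend $b$ additively to all parabolics.

Each $Z$ in (\ref{degree}) has exactly one component $Z'$ that is not a component of $I$. The curve $e_0$ meets each $D_{Z'}$ once, transversally, and misses the other boundary components that do not contain it. Also $H\cdot e_0$ is $1$ if $Y=W$ and is $0$ otherwise. For each member $J$ of the nested set of $e_0$, apply (\ref{rel}) to a root of $J$ that lies in no smaller member. Working down from the largest members, we get:
\begin{itemize}
\item $D_Y\cdot e_0=-1$ if $Y\neq W$;
\item $D_J\cdot e_0=1-\#\{Z: J\subset Z'\}$ if $J$ is a component of $I$;
\item $D_J\cdot e_0=0$ for all other members $J$.
\end{itemize}
Therefore $L\cdot e_0=b_Y-b_I-\sum_Z(b_Z-b_I)$, which is (\ref{degree}).
\end{proof}

In particular, $h$ depends only on the type, and we write $h(Y,I)$. If $Y$ has type $A_{i+j+l-1}$ and $I$ corresponds to a partition with parts of sizes $i,j,l$, we write $h_{ijl}$. This notation will be used only inside a parabolic of type $E_6$, where parabolics of the same type are conjugate.

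\begin{lemma}\label{ratio}
Inside a parabolic of type $E_6$ we have $3h_{221}=4h_{311}$ and $3h_{222}=4h_{321}$.
\end{lemma}

\begin{proof}
Strata of types $(A_4,\emptyset)$ and $(A_5,A_1)$ in $\Xb_0$ are copies of $\Mb_{0,6}$. Label the marked points so that $6$ is the point at infinity and, in the second case, $5$ is the double point. Choose one curve for each partition in which $5$ and $6$ are singletons. Three of these partitions divide $\{1,2,3,4\}$ into two pairs, and four divide it into a triple and a singleton.

Let $S$ be a stratum above this one. By Lemma \ref{m06}, whether a curve of $S$ is horizontal depends only on its partition. If $S$ is horizontal and $Q\subset\{1,2,3,4\}$, then two partitions of each kind are horizontal. In every other case none is. Averaging over $G$ gives the two equations.
\end{proof}

\begin{lemma}\label{e6}
The weight $b$ vanishes on every parabolic contained in a parabolic of type $E_6$.
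\end{lemma}

\begin{proof}
Write $a_i$, $d_i$ and $\epsilon$ for the weights of $A_i$, $D_i$ and $E_6$. Formula (\ref{degree}) gives
$$h_{111}=a_2,\qquad h_{311}=a_4-2a_3+a_2,\qquad h_{221}=a_4-a_3-2a_2,$$
$$h_{222}=a_5-3a_3,\qquad h_{321}=a_5-a_4-a_3 .$$
The other values we need are in the next table. The middle column lists the parabolics $Z$. It can be checked by grouping the roots of $Y$ according to the ratio of their two coefficients outside $I$; see also \cite[Appendix C]{OT}.
$$\begin{array}{l|l|l}
(Y,I)&Z&\hbox{value of }h\\ \hline
(E_6,D_4)&3\,D_5&P=\epsilon+2d_4-3d_5\\
(E_6,A_4)&A_4A_1,\ A_5,\ 2\,D_5&N=\frac12(\epsilon+2a_4-a_5-2d_5)\\
(E_6,A_3A_1)&2\,A_4A_1,\ A_5,\ D_5&R=\frac12(\epsilon+3a_3-2a_4-a_5-d_5)\\
(E_6,A_2A_1^2)&2\,A_2^2A_1,\ 2\,A_4A_1,\ D_5&T=\frac13(\epsilon-2a_4-d_5)\\
(D_5,A_1^3)&2\,A_2A_1^2,\ A_3A_1,\ D_4&B=\frac12(d_5-d_4-a_3-2a_2)\\
(D_4,A_2)&3\,A_3&d_4+2a_2-3a_3
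\end{array}$$

Number the nodes of $E_6$ as a chain $1,3,4,5,6$, with $2$ attached to $4$. Put $U=h(D_5,A_2A_1)$. The values of $h$ on the edges of five pentagons are as follows.
$$\begin{array}{c|ccccc}
(u,v,w)&[u]&[uv]&[v]&[vw]&[w]\\ \hline
(1,3,4)&T&h_{111}&T&U&N\\
(1,3,5)&T&h_{311}&R&U&N\\
(3,4,5)&T&h_{221}&T&h_{221}&T\\
(1,4,5)&T&h_{221}&R&B&T\\
(1,4,6)&T&B&P&B&T
\end{array}$$
Up to $W$, the first two pentagons are adjacent along $[w]$, since the opposition involution of the diagram $\{2,4,5,6\}$ sends $4$ to $5$. In the same way the third and fourth are adjacent along $[u]$, and the fourth and fifth along $[w]$. Lift an adjacent pair to an adjacent pair in $\Xb$, apply Lemma \ref{pentagon} to all its translates, and average over $G$. We find that the corresponding rows have equal sums.

Put $x=h_{311}-h_{111}$ and $y=h_{221}$. The three equations say that
$$R=T-x,\qquad B=y+x,\qquad P=T-2x .$$
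The formulas above give three identities:
$$3T-P=4B-2y,\qquad 3T-2R=h_{222},\qquad h_{321}=h_{222}-x .$$
The first identity yields $T=y+x$, and then the second yields $h_{222}=y+3x$. The third identity and Lemma \ref{ratio} yield $h_{222}=4x$, so $y=x$. By Lemma \ref{ratio} again, $h_{311}=3x/4$, and hence $h_{111}=-x/4$. Since $h_{222}$ and $h_{111}$ are both nonnegative, $x=0$.

Thus $h_{111},h_{311},h_{221},h_{222},B$ and $T$ all vanish. This gives $a_2=a_3=a_4=a_5=0$ and $d_4=d_5=\epsilon$. Finally, $N=-\epsilon/2$ and $h(D_4,A_2)=\epsilon$ are both nonnegative, so $\epsilon=0$.
\end{proof}

\begin{lemma}\label{raise}
Let $Y$ be a parabolic of type $A_m$ with $m\geq3$, $D_m$ with $m\geq5$, $E_7$, $E_8$ or $H_4$. If $b$ vanishes on all proper parabolics of $Y$, then $b_Y=0$.
\end{lemma}

\begin{proof}
Let $u,v,w$ be the first three nodes along a longest arm of the diagram, starting from its end. In type $H_4$, start from the end with label $5$. Let $k_u,k_v,k_w$ be the numbers of corners of the curves along $[u],[v],[w]$ in the pentagon $(u,v,w)$. The pair $(k_w,k_v)$ is
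$$(3,3),\quad(4,4),\quad(4,5),\quad(6,6),\quad(12,12)$$
in the five cases, in the order listed \cite[Appendix C]{OT}. In each case $k_w\leq k_v$.

By (\ref{degree}), $h$ vanishes on $[uv]$ and $[vw]$, so these edges are vertical in every lift of the pentagon. By Lemma \ref{pentagon}, the set of horizontal edges of a lift is empty, $\{[u],[v]\}$ or $\{[v],[w]\}$. Averaging over $G$ and using (\ref{degree}), we get
$$\frac{b_Y}{k_v-2}=\frac{b_Y}{k_u-2}+\frac{b_Y}{k_w-2}.$$
Since $k_w\leq k_v$, this forces $b_Y=0$.
\end{proof}

\begin{lemma}\label{negative}
The type of $W$ is not $E_6$, $E_7$, $E_8$, $H_3$ or $H_4$.
\end{lemma}

\begin{proof}
The stratum $\Xb$ is horizontal, so Lemma \ref{h3} excludes $H_3$. In the other cases we show that $b=0$.

In type $E_n$, every parabolic of type $A_2$, $D_4$ or $E_6$ lies in a parabolic of type $E_6$, and so has weight zero by Lemma \ref{e6}. Lemma \ref{raise} applies to all other irreducible parabolics of rank at least $2$. So $b=0$ by induction on the rank.

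In type $H_4$, Lemma \ref{h3} shows that all curves in strata of type $(H_3,\emptyset)$ are vertical. Applying (\ref{degree}) to these curves, we find that $b$ vanishes on $A_2$ and $I_2(5)$, and then on $H_3$. By Lemma \ref{raise}, it vanishes on $A_3$, and then on $H_4$.

In both cases (\ref{degree}) gives $h=0$, so $\Xb$ has no horizontal curve. This contradicts Lemma \ref{basic}(iii).
\end{proof}

\section{Commensurability of Artin Groups}

We now drop the assumption that $\Ab(W)$ virtually fibers.

\begin{lemma}\label{positive}
If $W$ has type $A_n$, $B_n$, $D_n$, $F_4$ or $I_2(m)$, then $\Ab(W)$ virtually fibers.
\end{lemma}

\begin{proof}
In rank $2$ the group is virtually free and nonabelian, and we take $K=1$.

In each of the other cases we give a locally trivial fibration of $M$ or $M/W$. Its base is the complement of a weighted homogeneous curve in $\C^2$, and it is equivariant for actions of $\C^*$ with positive weights. The base is aspherical, and its fundamental group is virtually nonabelian free modulo its center. The fiber is a smooth connected affine variety of dimension $n-2$.

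For $A_n$, $B_n$ and $D_n$ this is Theorem \ref{brieskorn}. For $F_4$ we use Arnold's description \cite{An} of $M/W$. It is the set of $(\lambda_1,\ldots,\lambda_4)\in\C^4$ for which the curve
$$x^2+y^3+\lambda_1xy+\lambda_2x+\lambda_3y+\lambda_4=0$$
is smooth and transverse to the line $x=0$. Put the curve in Weierstrass form. Then $M/W$ becomes the space of pairs consisting of a smooth Weierstrass cubic and a transverse line that misses its point at infinity. Such a line is the same as an unordered triple of distinct nonzero points of the cubic with sum zero. The Weierstrass family is locally trivial as a family of real Lie groups. So forgetting the line is a locally trivial fibration over the complement of the discriminant $g_2^3=27g_3^2$. The fundamental group of this base is the braid group on three strands.

The total space and the base are aspherical, so the fiber is aspherical. Its fundamental group $K$ is therefore finitely generated, of cohomological dimension at most $n-2$, and contains no $\Z^{n-1}$. The center of the fundamental group of the total space has a finite index subgroup generated by an orbit of $\C^*$. This orbit maps to a nontrivial central element in the base. Dividing by the centers, we get a homomorphism from a finite index subgroup of $\Ab(W)$ onto a virtually free group, whose kernel contains $K$ with finite index. We restrict it to the preimage of a free subgroup of finite index.
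\end{proof}

Theorem \ref{main1} follows from Lemmas \ref{negative} and \ref{positive}. Before proving Theorem \ref{main2}, we record a consequence. Call a group {\it strongly poly-free} if it has a finite subnormal series whose factors are nontrivial finitely generated free groups. The length of such a series equals the cohomological dimension \cite{Bi}, and the property passes to subgroups of finite index.

\begin{coroll}\label{polyfree}
Let $W$ have type $E_6$, $E_7$, $E_8$, $H_3$ or $H_4$. Then neither $A(W)$ nor $\Ab(W)$ is virtually strongly poly-free. Neither is commensurable with the mapping class group of an orientable surface of finite type.
\end{coroll}

\begin{proof}
Suppose that a finite index subgroup $\Gamma$ of $\Ab(W)$ is strongly poly-free. The Euler characteristic of $X_0$ is the product of the numbers $1-m_i$ over the exponents $m_i>1$ of $W$, so it is nonzero. Hence every factor of the series is nonabelian. The kernel of the map to the top factor has cohomological dimension $n-2$. This contradicts Theorem \ref{main1}.

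Suppose next that a finite index subgroup of $A(W)$ is strongly poly-free. Since $M\cong\C^*\times X_0$, we may assume that it has the form $\Z\times\Gamma$, with $\Gamma$ of finite index in $\pi_1(X_0)$. Consider its map to the top factor $F$. If this map is nontrivial on $\Z$, then $F$ is cyclic. The kernel then embeds in $\Gamma$ with finite index, which the first paragraph excludes. Otherwise the kernel is $\Z\times K$, where $K$ is of type FP and has cohomological dimension $n-2$. As $\chi(K)\chi(F)=\chi(\Gamma)\neq0$, the group $F$ is nonabelian. This again contradicts Theorem \ref{main1}.

For a surface of genus at most $1$, or the closed surface of genus $2$, the mapping class group is virtually strongly poly-free. This follows from the Birman exact sequence and, in genus $2$, the hyperelliptic quotient. For every other surface, the virtual cohomological dimension \cite{Ha} exceeds the largest rank of an abelian subgroup \cite{BLM}. For $A(W)$ and for $\Ab(W)$ these two numbers are equal.
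\end{proof}

\noindent{\bf Remark:} By Looijenga and Mondello \cite{LM}, $\Ab(E_6)$ and $\Ab(E_7)$ are the orbifold fundamental groups of the projectivized strata of abelian differentials $\mathcal H^{odd}(4)$ and $\mathcal H(3,1)$. So these groups are not commensurable with mapping class groups, in contrast with the expectation for strata stated by Kontsevich and Zorich \cite{KZ}.

\medskip
\noindent{\it Proof of Theorem \ref{main2}.\quad}
By Theorem \ref{cp}, the pairs in the statement are commensurable. By Theorems \ref{cp} and \ref{soroko}, the only other pairs that could be commensurable are $(D_n,E_n)$ for $n=6,7,8$, and $(F_4,H_4)$. If the Artin groups in one of these pairs were commensurable, their quotients by the centers would be commensurable too, by Theorem \ref{cp}. The exact sequence in the definition of virtual fibering restricts to one of the same kind on every subgroup of finite index. So both quotients would virtually fiber, or neither would. By Theorem \ref{main1}, exactly one of them does. \hfill$\square$

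\end{document}
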